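\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of equidistribution of mass\\ on finite-volume spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the random walk driven by a probability measure $\mu$ on the quotient of a real Lie group by a lattice. B\'enard proved that the Ces\`aro averages in the Benoist--Quint equidistribution theorem can be dropped if $\mu$ is aperiodic and two of its convolution powers are not mutually singular. We give a simpler proof of this theorem, under the same hypotheses. The appeal to Foguel's zero-two law is replaced by one telescoping sum, and aperiodicity is used through one identity in the group, so that the walk need not be split into residue classes of times.
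\end{abstract}

\section{Introduction}

This note is about the position at time $n$ of a random walk on a homogeneous space of finite volume. By the work of Benoist and Quint, a semisimplicity assumption forces the law of this position to converge on average over $n$. B\'enard \cite{Ben} found a condition under which it converges with no averaging. Our purpose is to simplify the proof of his theorem. We begin with the setting and the earlier results.

Let $X=G/\Lambda$ be the quotient of a real Lie group $G$ (second countable, as usual) by a lattice $\Lambda$. Let $\mu$ be a Borel probability measure on $G$, with convolution powers $\mu^n$, where $\mu^0=\delta_e$. Let $\Gamma$ be the smallest closed subsemigroup of $G$ containing $\supp\mu$. We make two assumptions.
\begin{itemize}
\item[$(\mathbf H)$] The algebraic subgroup $\overline{\Ad\Gamma}^Z$ of $\Aut(\mathfrak g)$ generated by $\Ad\Gamma$ is Zariski connected and semisimple, and none of its factors is compact.
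\item[$(\mathbf M)$] The first moment $\int_G\log\norm{\Ad g}\,d\mu(g)$ is finite.
\end{itemize}
Weak-$\ast$ convergence of measures on $X$ is tested on bounded continuous functions.

\begin{definition*}
For a closed set $Y\subseteq X$, let $G_Y$ be the closed subgroup of those $g\in G$ with $gY=Y$. We call $Y$ a \emph{finite-volume homogeneous subspace} if $G_Y$ is transitive on $Y$ and preserves a probability measure $\nu_Y$ on $Y$, which is necessarily unique. We write $\mathcal S(\Gamma)$ for the family of such subspaces for which $\Gamma\subseteq G_Y$ and $\nu_Y$ is ergodic under $\Gamma$.
\end{definition*}

Being a closed orbit of a Lie group, such a subspace is an embedded submanifold of $X$. The next theorem was proved by Benoist and Quint \cite{BQIII} for compactly supported $\mu$, and by B\'enard and de Saxc\'e in general.

\begin{thmA}[{\cite[Theorem C]{BdS}}]
Assume $(\mathbf H)$ and $(\mathbf M)$, and let $x\in X$. Then $\overline{\Gamma x}$ belongs to $\mathcal S(\Gamma)$ and, with $\nu_x:=\nu_{\overline{\Gamma x}}$,
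\[
\frac1n\sum_{j=0}^{n-1}\mu^j*\delta_x\underset{n\to+\infty}{\longrightarrow}\nu_x
\qquad\text{in the weak-$\ast$ topology.}
\]
\end{thmA}

Note that $x\in\overline{\Gamma x}$, because $g\,\overline{\Gamma x}=\overline{\Gamma x}$ for $g\in\Gamma$. Like \cite{Ben}, we also use three of the ingredients from which Theorem A is proved.

\begin{thmB}[{\cite[Theorem A, Lemma 6.1, Theorem B$'$]{BdS}}]
Assume $(\mathbf H)$ and $(\mathbf M)$. Let $x\in X$, and let $L$ be the centralizer of $\Gamma$ in $G$.
\begin{itemize}
\item[\textup{(i)}] The sequence $(\mu^n*\delta_x)_{n\geq0}$ is tight.
\item[\textup{(ii)}] There is a countable family $(Y_i)_{i\in I}$ in $\mathcal S(\Gamma)$ such that each member of $\mathcal S(\Gamma)$ has the form $aY_i$ with $a\in L$ and $i\in I$.
\item[\textup{(iii)}] Let $Y\in\mathcal S(\Gamma)$ with $x\notin LY$. For every compact set $L_0\subseteq L$ and every $\varepsilon>0$, the set $L_0Y$ has an open neighbourhood $O$ such that $(\mu^n*\delta_x)(O)<\varepsilon$ for all $n\geq0$.
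\end{itemize}
\end{thmB}

Whether the averages in Theorem A are needed is a question of Benoist and Quint \cite{BQTakagi}. Periodic walks give counterexamples \cite{Proh}. To exclude them, call $\mu$ \emph{aperiodic} if every continuous semigroup morphism from $\Gamma$ to a finite cyclic group which is constant on $\supp\mu$ is trivial. The remaining difficulty is that a limit point of $(\mu^n*\delta_x)$, unlike a limit point of the averages, has no evident invariance. Theorems A and B do not address it. B\'enard and He \cite{BH} overcame it by other methods for Zariski dense walks with an exponential moment on simple groups. The theorem we reprove is the following.

\begin{theorem}[Equidistribution of mass, {\cite[Theorem 1]{Ben}}]\label{TH}
Assume $(\mathbf H)$ and $(\mathbf M)$. Suppose that $\mu$ is aperiodic, and that $\mu^k$ and $\mu^l$ are not mutually singular for some integers $k>l\geq0$. Then, for all $x\in X$,
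\[
\mu^n*\delta_x\underset{n\to+\infty}{\longrightarrow}\nu_x
\qquad\text{in the weak-$\ast$ topology.}
\]
\end{theorem}

Our proof quotes Theorems A and B and is otherwise self-contained. It simplifies that of \cite{Ben} in two places. Put $d=k-l$.

The main one is the source of invariance, namely that $\mu^{n+d}-\mu^n\to0$ in total variation. This is a theorem of Foguel \cite{Fog75}, a form of the Ornstein--Sucheston zero-two law \cite{OS}; see also \cite{Der}. It is quoted in \cite{Ben}, and proved there only for $l=0$, by means of the central limit theorem. The classical proof finds a binomial average inside a high power of $\mu$, estimates differences of binomial coefficients, and then iterates the decomposition while controlling the terms that accumulate (see \cite{Fog76}, or the account in \cite[\S3]{Muk}). We keep the idea of finding an average inside a power, but we take a \emph{Ces\`aro} average. The binomial estimate then becomes a telescoping sum, and a single inequality, in the manner of Doeblin's contraction argument, replaces the iteration. This proves the general case in a few lines.

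The second is the treatment of the period $d$. In \cite{Ben}, one checks $(\mathbf H)$ for $\mu^d$ using the Zariski density of $d$-th powers, proves convergence along the multiples of $d$, and finally studies how $\Gamma$ permutes the supports of the $d$ resulting limits. Related arguments appear in \cite[\S2.2]{Proh}. We carry out the permutation argument on cosets in $G$, where it is a single identity. It shows that $\mu^d$ and $\mu$ generate the same closed group. This makes the Zariski density argument unnecessary and lets us treat all times together.

The overall plan, which is to show that limit measures are stationary and then to identify them, is B\'enard's. The identification follows \cite{BQIII,BdS,Ben}.

\section{Proof of Theorem \ref{TH}}

We write $\norm{\eta}$ for the total variation norm of a finite signed measure $\eta$ on $G$. It equals the mass of $\eta$ when $\eta\geq0$, and $\norm{\eta*\eta'}\leq\norm{\eta}\,\norm{\eta'}$. The first lemma is Foguel's theorem, and holds for any probability measure $\mu$ on $G$.

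\begin{lemma}\label{shift}
Suppose that $\mu^k$ and $\mu^l$ are not mutually singular, where $d=k-l\geq1$. Then $\norm{\mu^{n+d}-\mu^n}\to0$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
Set $\eta_n=\mu^{n+d}-\mu^n$. Since $\eta_{n+1}=\mu*\eta_n$, the norms $\norm{\eta_n}$ decrease to a limit $c\geq0$. The measure $\sigma=\min(\mu^k,\mu^l)$ has mass $\alpha>0$. Fix $m\geq1$. For $0\leq j<m$, bounding $m-j$ factors $\sigma$ by $\mu^k$ and the other $j$ by $\mu^l$ gives
\[
\sigma^m*\mu^{jd}\;\leq\;\mu^{(m-j)k+jl+jd}\;=\;\mu^{mk}.
\]
Averaging over $j$, we may therefore write
\[
\mu^{mk}=\sigma^m*\frac1m\sum_{j=0}^{m-1}\mu^{jd}+\rho,
\]
where $\rho$ is a nonnegative measure of mass $1-\alpha^m$. Convolve on the right with $\eta_n$. The sum telescopes:
\[
\eta_{n+mk}=\frac1m\,\sigma^m*(\mu^{n+md}-\mu^n)+\rho*\eta_n.
\]
Taking norms and letting $n\to+\infty$, we get $c\leq\frac2m\alpha^m+(1-\alpha^m)c$, that is, $c\leq 2/m$. As $m$ is arbitrary, $c=0$.
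\end{proof}

The second lemma is the only place where aperiodicity enters.

\begin{lemma}\label{group}
Suppose that $\mu$ is aperiodic, and let $d\geq1$. If a closed subgroup $H$ of $G$ contains $\supp\mu^d$, then it contains $\Gamma$.
\end{lemma}

\begin{proof}
The group $H$ contains every product of $d$ elements of $\supp\mu$. Fix $s\in\supp\mu$. As $s^d\in H$, the element $s$ induces a permutation $\pi$ of the finite set $F=\{H,sH,\dots,s^{d-1}H\}\subseteq G/H$. Every $t\in\supp\mu$ induces the same permutation, because for $0\leq i<d$,
\[
s^{-(i+1)}\,t\,s^i=s^{-d}\,(s^{d-1-i}\,t\,s^i)\in H.
\]
The elements of $G$ acting on $F$ as a given power of $\pi$ form a closed set. Hence $\Gamma$ acts on $F$ through a continuous morphism to the finite cyclic group $\langle\pi\rangle$. This morphism is constant on $\supp\mu$, so it is trivial. In particular $\Gamma$ fixes the coset $H$, which means that $\Gamma\subseteq H$.
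\end{proof}

\begin{corollary}\label{cesaro}
Assume $(\mathbf H)$ and $(\mathbf M)$, and suppose that $\mu$ is aperiodic. Then for all $d\geq1$ and $y\in X$,
\[
\frac1n\sum_{j=0}^{n-1}\mu^{jd}*\delta_y\underset{n\to+\infty}{\longrightarrow}\nu_y .
\]
\end{corollary}

\begin{proof}
Let $\Gamma_d\subseteq\Gamma$ be the closed semigroup generated by $\supp\mu^d$. Lemma~\ref{group}, applied to $H=\Ad^{-1}\big(\overline{\Ad\Gamma_d}^Z\big)$, gives $\overline{\Ad\Gamma_d}^Z=\overline{\Ad\Gamma}^Z$. So $\mu^d$ satisfies $(\mathbf H)$, and it satisfies $(\mathbf M)$ by submultiplicativity of the operator norm. By Theorem A, the averages converge to $\nu_Y$, where $Y=\overline{\Gamma_d\,y}$ contains $y$ and $\Gamma_d\subseteq G_Y$. Lemma~\ref{group}, applied to $H=G_Y$, gives $\Gamma\subseteq G_Y$. Thus $Y=\overline{\Gamma y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH}]
Set $d=k-l$ and $Y=\overline{\Gamma x}$. By Theorem B(i), it suffices to show that any probability measure $\nu$ which is the limit of a subsequence of $(\mu^n*\delta_x)$ equals $\nu_x$. Such a measure is carried by $Y$. Convolution by $\mu^d$ is weak-$\ast$ continuous, so Lemma~\ref{shift} gives $\mu^d*\nu=\nu$. For a bounded continuous function $f$ on $X$, Corollary~\ref{cesaro} and dominated convergence then yield
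\[
\nu(f)=\int_Y\frac1n\sum_{j=0}^{n-1}(\mu^{jd}*\delta_y)(f)\,d\nu(y)
\underset{n\to+\infty}{\longrightarrow}\int_Y\nu_y(f)\,d\nu(y).
\]
It remains to see that $\overline{\Gamma y}=Y$ for $\nu$-almost every $y$.

With the notation of Theorem B(ii), let $Z$ be the union of the sets $LY_i$ for which $\dim Y_i<\dim Y$. Then $x\notin Z$: a translate $aY_i$ with $a\in L$ is closed and $\Gamma$-invariant, so if it contains $x$ it contains $Y$. For these indices $i$, Theorem B(iii) gives $\nu(L_0Y_i)=0$ for every compact $L_0\subseteq L$. Since $L$ is $\sigma$-compact and $I$ is countable, $\nu(Z)=0$.

Now let $y\in Y\smallsetminus Z$. The submanifold $\overline{\Gamma y}\subseteq Y$ contains $y$ and has the form $aY_i$, so its dimension is that of $Y$. It is therefore open in $Y$, and meets the dense subset $\Gamma x$. Being stable under $\Gamma$ and $\Gamma^{-1}$, it contains all of $\Gamma x$. Hence $\overline{\Gamma y}=Y$, and we conclude that $\nu=\nu_x$.
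\end{proof}

\end{document}
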